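\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sO}{\mathcal O}
\newcommand{\sI}{\mathcal I}
\newcommand{\tD}{\widetilde D}
\newcommand{\tE}{\widetilde E}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{On the conductrix of an exceptional Enriques surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ekedahl and Shepherd-Barron classified the exceptional Enriques surfaces in
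characteristic $2$, and with them the classical Enriques surfaces that carry a
non-zero vector field. We give a short proof of their classification. It works
with the intersection numbers of the conductrix with the components of a fibre.
A single identity controls these numbers, and the Hodge index theorem then
recovers the conductrix.
\end{abstract}

\section{Introduction}

In characteristic $2$ an Enriques surface can carry a non-zero vector field even
though its canonical class is non-trivial. Ekedahl and Shepherd-Barron
\cite{ES04} found all the surfaces for which this happens, as part of their
classification of \emph{exceptional} Enriques surfaces. Salomonsson \cite{Sa03}
constructed these surfaces by explicit equations, and the invariant that defines
them, the conductrix, was later used in \cite{KKM20} to classify Enriques
surfaces with finite automorphism group. Our purpose is to give a simpler proof
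of the main theorem of \cite{ES04}, which is Theorem \ref{A} below.

Let $X$ be an Enriques surface, $Z\to X$ its canonical double cover and $\tZ$
the normalization of $Z$. The conductor of $\tZ\to Z$ is the pullback of an
effective divisor $A$ on $X$, the \emph{conductrix}. Put $B=2A$. Then $X$ is
\emph{exceptional} if $H^1(B,\sO_B)\ne0$, and its \emph{type} is the dual graph
of $A$. A genus $1$ fibration on $X$ is \emph{special} if some $(-2)$-curve is a
$2$-section of it.

The tree $T_{p,q,r}$ consists of a branch vertex and three arms with $p-1$,
$q-1$ and $r-1$ vertices. We record a divisor on such a configuration of
$(-2)$-curves by giving its coefficient at the branch curve and then its
coefficients along each arm, read outwards. Thus the Kodaira--N\'eron cycles of
types $\tE_6$, $\tE_7$, $\tE_8$ are
\[
F_6=(3;2,1;2,1;2,1),\quad F_7=(4;2;3,2,1;3,2,1),\quad F_8=(6;3;4,2;5,4,3,2,1).
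\]
We shall also need the divisors
\begin{align*}
M_6&=(2;1,1;1,1;1,1) &&\text{on } T_{3,3,3},\\
M_7&=(3;1;2,2,1;2,2,1,1) &&\text{on } T_{2,4,5},\\
M_8&=(5;2;3,2;4,4,3,3,2,1) &&\text{on } T_{2,3,7}.
\end{align*}

\begin{theorem}[{\cite[Th.~1.1]{ES04}}]\label{A}
Let $X$ be an Enriques surface in characteristic $2$, with conductrix $A$.
\begin{enumerate}
\item $X$ is exceptional if and only if $A$ has one of the forms $M_6$, $M_7$,
$M_8$.
\item If a quasi-elliptic fibration on $X$ has a simple fibre of type $\tE_n$,
where $n=7$ or $8$, then $X$ is exceptional and $A=M_{n-1}$.
\item $X$ is exceptional if and only if some special genus $1$ fibration on $X$
has a double fibre of type $\tE_n$, where $n=6$, $7$ or $8$. Whenever there is
such a fibre, $A=M_n$.
\end{enumerate}
\end{theorem}

Lemma \ref{easy} shows that $X$ is exceptional if $A=M_n$. Given this, (1) and
(3) follow from Theorems \ref{double} and \ref{converse}, and (2) is Proposition
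\ref{simple}. For completeness we also derive the link with vector fields, at
the end of Section \ref{last}.

\begin{theorem}[{\cite[Th.~1.2]{ES04}}]\label{B}
No $\mu_2$-surface is exceptional. On a $\Z/2$-surface $h^0(X,T_X)$ is $1$ if
$X$ is exceptional and $0$ otherwise. An $\alpha_2$-surface is exceptional if
and only if the cup product
$H^1(X,\sO_X)\otimes H^0(X,\Omega^1_X)\to H^1(X,\Omega^1_X)$ vanishes.
\end{theorem}

The proof in \cite{ES04} bounds the possible supports of $A$ by counting
components of fibres, enumerates the possible multiplicities by means of
difference inequalities, and then eliminates two of the five surviving
candidates. We take as unknowns the numbers $A.E$, where $E$ runs over the
components of a fibre of type $\tE_n$. The identity \eqref{identity} determines
them, up to their values at the ends of the arms, whether the fibre is simple or
double and whether the fibration is elliptic or not. The Hodge index theorem
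then gives all of $A$, including its support. We also have no need to study the
rationality or the singularities of $\tZ$, or to compare $Z$ with the Frobenius
pullback of a fibration.

Our starting point is that of \cite{ES04}. The sequence \eqref{form}, the facts
in Lemma \ref{root}(1),(2), the criterion that $B$ should contain a half-fibre
and the cohomological argument for Theorem \ref{B} come from Lemma 2.4 and
Proposition 2.8 of that paper. Lemma \ref{local} combines their Lemma 3.2 with
an argument from their Theorem 4.2, and Lemma \ref{noD} is their Proposition
3.3. The use of a second fibration to produce a $(-2)$-curve meeting $A$ is also
their idea. We prove all of these statements here, and quote only the general
facts about Enriques surfaces listed at the start of Section \ref{prelim}. We do
not revisit the existence of exceptional surfaces, or the subsequent list of all
their genus $1$ fibrations \cite[Th.~1.3]{ES04}.

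We work over an algebraically closed field $k$ of characteristic $2$. An
Enriques surface is called a $\mu_2$-, $\Z/2$- or $\alpha_2$-surface according
to its group scheme $\Pic^\tau$; these are also known as singular, classical and
supersingular surfaces. Numerical equivalence is written $\equiv$. Two
$(-2)$-curves are \emph{adjacent}, or \emph{neighbours}, if their intersection
number is $1$. A \emph{half-fibre} is a divisor $F$ such that $2F$ is a fibre of
a genus $1$ fibration.

\section{Preliminaries}\label{prelim}

We use the Kodaira--N\'eron list of fibres and the following standard facts.

\begin{itemize}
\item[(a)] $K_X\equiv0$, $\chi(\sO_X)=1$ and $c_2(X)=12$. The lattice $\Num(X)$
is even and unimodular, and $D\equiv0$ implies $2D\sim0$. The cover $Z\to X$ is
\'etale for a $\mu_2$-surface. For a $\Z/2$-surface it is a non-trivial
$\mu_2$-torsor, and $h^0(\omega_X)=h^1(\omega_X)=0$. For an $\alpha_2$-surface it
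is a non-trivial $\alpha_2$-torsor, $\omega_X\cong\sO_X$ and $h^1(\sO_X)=1$. In
the last two cases $h^0(\Omega^1_X)=1$. See \cite[\S3]{BM76},
\cite[II.7.3]{Il79} and \cite[Ch.~1]{CDL}.

\item[(b)] Every genus $1$ fibration on $X$ has a multiple fibre, and every
multiple fibre is double. Half-fibres are primitive in $\Num(X)$. A nef divisor
$D>0$ with $D^2=0$ is numerically a positive integral multiple of a half-fibre.
See \cite[Cor.~2.2.9, Th.~4.10.3]{CDL}.

\item[(c)] On a $\mu_2$-surface every genus $1$ fibration is elliptic, and its
half-fibre is smooth or of multiplicative type \cite[Th.~4.10.3]{CDL}.
\end{itemize}

By adjunction, an integral curve with negative square is a $(-2)$-curve. By
Riemann--Roch, $h^0(\sO_X(D))\ge1+D^2/2$ whenever $D$ has positive intersection
with some nef divisor.

A $\mu_2$-surface has $A=0$, and by (c) it has none of the fibrations that occur
in Theorem \ref{A}. So both theorems hold for it, and \emph{from now on $X$ is a
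$\Z/2$-surface or an $\alpha_2$-surface}.

\begin{lemma}\label{nef}
Suppose that $D>0$ is nef. Then $h^0(\sO_X(2D))\ge2$. If $h^0(\sO_X(D))=1$, then
$D$ is a sum of distinct half-fibres of one fibration.
\end{lemma}

\begin{proof}
If $D^2>0$ then already $h^0(\sO_X(D))\ge2$. Otherwise $D\equiv mF$ for a
half-fibre $F$, and $2D\sim2mF$ moves. In this case $D$ is vertical and $D^2=0$,
so $D$ is a sum of Kodaira--N\'eron cycles. If $D$ does not move then it
contains no whole fibre, so these cycles are distinct half-fibres.
\end{proof}

\begin{lemma}\label{oneform}
There is a finite subscheme $W$ of $X$ and an exact sequence
\begin{equation}\label{form}
0\to\sO_X(B)\xrightarrow{\ \sigma\ }\Omega^1_X\to\sI_W\,\omega_X(-B)\to0 .
\end{equation}
Moreover $h^0(\sO_X(B))=1$ and $\deg W=12+4A^2$.
\end{lemma}

\begin{proof}
Locally $Z$ is given by $z^2=\varphi$. For a $\mu_2$-torsor $\varphi$ is a unit,
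defined up to the square of a unit; for an $\alpha_2$-torsor it is defined up to
the addition of a square. As the torsor is non-trivial and $X$ is normal,
$\varphi$ is not a square in $k(X)$. So $d\varphi/\varphi$, respectively
$d\varphi$, is a non-zero global $1$-form $\eta$.

The normal surface $\tZ$ is flat over $X$, so locally
$\sO_{\tZ}=\sO_X\oplus\sO_Xw$ with $w^2=\psi\in\sO_X$. Write $z=aw+b$. Then
$\sO_Z=\sO_X\oplus\sO_Xaw$, the conductor is $a\sO_{\tZ}$, and $A$ is defined by
$a=0$. Now $d\varphi=a^2d\psi$, and the zeros of $d\psi$ are isolated because
$\tZ$ is singular above them. Hence the divisorial part of the zero scheme of
$\eta$ is $B$, which gives \eqref{form}. The last two assertions follow from
$h^0(\Omega^1_X)=1$ and $c_2(X)=12$.
\end{proof}

Let $\G$ denote the set of components of $A$, regarded as a graph.

\begin{lemma}\label{root}
\leavevmode
\begin{enumerate}
\item If $0<D\le A$ then $D^2<0$. In particular $\G$ consists of $(-2)$-curves
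and has no multiple edges and no cycles.
\item If $A\ne0$ then $A^2=-2$.
\item If $D$ is the sum of the curves in a chain in $\G$ and $D\ne A$, then
$A.D\ge-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a minimal counterexample $D$. If $D.E<0$ for some curve $E$, then $E$
is a $(-2)$-curve in $D$ and $D-E$ is a smaller counterexample, since
$(D-E)^2=D^2-2D.E-2\ge0$. So $D$ is nef and $2D$ moves, whereas $2D\le B$ and
$B$ does not move.

(2) $A^2$ is even and negative, and $12+4A^2\ge0$.

(3) We have $0>(A-D)^2=-4-2A.D$.
\end{proof}

\begin{lemma}\label{count}
$h^1(\sO_B)$ is the number of half-fibres $F$ such that $F\le B$.
\end{lemma}

\begin{proof}
Suppose that $0<D\le B$ and that $D.E<0$ for some curve $E$. The kernel of
$\sO_D\to\sO_{D-E}$ is a line bundle of degree $-2-D.E\ge-1$ on $E\cong\PP^1$,
so $h^1(\sO_D)=h^1(\sO_{D-E})$. Any half-fibre $F\le D$ satisfies $(D-F).E<0$,
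so that $F\le D-E$. Starting from $B$, we can therefore remove curves, changing
neither of the two numbers, until we reach a divisor that is nef, possibly zero.
By Lemma \ref{nef} this is a disjoint union of half-fibres, and each half-fibre
$F$ has $h^1(\sO_F)=1$.
\end{proof}

\begin{lemma}\label{local}
Suppose that $E$ is a $(-2)$-curve on $X$.
\begin{enumerate}
\item $A.E\le1$.
\item If $E'$ is adjacent to $E$ then $A.E+A.E'\le0$.
\item If $E$ has three pairwise disjoint neighbours, then $A$ has negative
intersection with one of these four curves.
\end{enumerate}
\end{lemma}

\begin{proof}
The restriction $\sigma|_E$ is non-zero, and $\Omega^1_X|_E$ is an extension of
$\Omega^1_E=\sO(-2)$ by the conormal bundle $\sO(2)$. So if $A.E\ge0$ then
$\sigma|_E$ takes values in the conormal bundle and has exactly $2-2A.E$ zeros,
counted with multiplicity. This gives (1). If two adjacent curves both meet $A$
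non-negatively, then $\sigma$ vanishes at their common point, because their
conormal lines there are distinct. So neither has intersection $1$ with $A$,
which gives (2). If (3) failed then $\sigma|_E$ would have three zeros.
\end{proof}

We shall often use the following consequence.
\begin{quote}
$(*)$\quad A $(-2)$-curve $E$ lies in $\G$ if $A.E<0$, or if $E$ meets two
curves of $\G$, or if $E$ meets a multiple component of $A$.
\end{quote}

\section{Intersecting the conductrix with a fibre}

\begin{lemma}\label{degree}
Suppose that $\Phi$ is a fibre of a genus $1$ fibration $f$ on $X$.
\begin{enumerate}
\item If $f$ is elliptic then $A.\Phi=0$, so that $A$ is vertical.
\item If $f$ is quasi-elliptic then $A.\Phi=2$, and the horizontal part of $A$
is a single $(-2)$-curve, of multiplicity $1$, which is a $2$-section. In
particular $f$ is special.
\end{enumerate}
\end{lemma}

\begin{proof}
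Take $\Phi$ general, so that it misses $W$, and let $\nu$ be the map from its
normalization to $X$. Then $\nu^*\sO_X(B)$ is a subbundle, of degree
$B.\Phi\ge0$, of the bundle $\nu^*\Omega^1_X$, which has degree $0$.

If $f$ is elliptic then $\nu^*\Omega^1_X$ is an extension of $\sO_\Phi$ by
$\sO_\Phi$, so $B.\Phi=0$.

If $f$ is quasi-elliptic then $\Phi$ is rational with one cusp, at which $\nu$
is given formally by $(x,y)=(s^2,s^3)$. Since $\nu^*dx=0$ and $\nu^*dy=s^2ds$,
the image of $\nu^*\Omega^1_X\to\Omega^1_{\PP^1}$ has degree $-4$. So
$\nu^*\sO_X(B)$ is the kernel of this map, and $B.\Phi=4$. Thus $A$ has
intersection $1$ with a half-fibre, and the rest of (2) follows.
\end{proof}

\begin{lemma}\label{noD}
$\G$ contains no diagram $\tD_n$, $n\ge4$.
\end{lemma}

\begin{proof}
Such a diagram consists of four ends and a chain, its spine. Its
Kodaira--N\'eron cycle has coefficient $1$ on the ends and $2$ on the spine, and
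by Lemma \ref{root}(1) it is not contained in $A$. So some curve in the spine
has multiplicity $1$ in $A$. Let $D$ be the sum of a maximal chain of such
curves in the spine. On each side of $D$ there are either two ends or a multiple
component of $A$. Hence $A.D\ge D^2+4=2$. But $D$ can be cut into adjacent pairs
and at most one single curve, so $A.D\le1$ by Lemma \ref{local}.
\end{proof}

The \emph{profile} of a divisor on a $T_{p,q,r}$-configuration is the list of
its intersection numbers with the curves of the configuration. We write it in
square brackets, in the same order as for coefficients. In a cycle of type
$\tE_n$ every component of multiplicity $1$ is an end. Given such a component
$E_1$, we let $E_1,E_2,E_3,\dots$ be the chain that leads from it to the branch
curve, so that $E_i$ has multiplicity $i$ in the cycle.

\begin{proposition}\label{signs}
Suppose that $F$ is a simple fibre or a half-fibre of type $\tE_n$. Assume
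either that $A.F>0$ or that $A.E_1<0$ for some component $E_1$ of multiplicity
$1$. Then the profile of $A$ on $F$ is as follows, with
$\varepsilon,\varepsilon'\in\{0,1\}$.
\[
\begin{array}{c|l|c}
n&\text{profile}&A.F\\ \hline
6&[-1;\ 1,-1;\ 1,-1;\ 1,-1]&0\\
7&[-1;\ 1;\ 1,-1,\varepsilon';\ 1,-1,\varepsilon]&\varepsilon+\varepsilon'\\
8&[-1;\ 1;\ 1,-1;\ 1,-1,1,-1,\varepsilon]&1+\varepsilon
\end{array}
\]
Moreover every multiple component of $F$ lies in $\G$.
\end{proposition}

\begin{proof}
Call a component $E$ of $F$ positive or negative if $A.E$ is so, and let $m(E)$
be its multiplicity in $F$. By Lemma \ref{local}, a positive component has
$A.E=1$ and all its neighbours are negative. Since $F.E=0$, the multiplicities
of the neighbours of $E$ add up to $2m(E)$. Summing this relation over the
positive components gives
\begin{equation}\label{identity}
2A.F=\sum_{E\ \text{negative}}\bigl(p(E)+2A.E\bigr)\,m(E),
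\end{equation}
where $p(E)$ is the number of positive neighbours of $E$.

The left side is non-negative, because $F$ is nef. On the right, the term of an
end is negative and the term of a curve with two neighbours is at most $0$.
Under either hypothesis, therefore, some term is positive, and it belongs to the
branch curve $E_*$. So $A.E_*=-1$, all three neighbours of $E_*$ are positive,
and the curves at distance $2$ from $E_*$ are negative.

By $(*)$, $\G$ contains $E_*$, the curves at distance $2$ from it and the curves
in between. So at least two neighbours of $E_*$ lie in $\G$. As $A.E_*=-1$, it
follows that $E_*$ is a multiple component of $A$, and then the third neighbour
lies in $\G$ too. Thus $\G$ is not a chain, and Lemma \ref{root}(3) shows that
every negative component has $A.E=-1$ and that no two negative components are
adjacent. This gives the profiles for $n=6$ and $n=7$.

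For $n=8$ it remains to find $c_i=A.E_i$ for $i=1,2,3$. We know that
$c_3\in\{0,1\}$, and the values already found give $A.F=3c_3+2c_2+c_1$. If
$c_3=0$ then $A.F=c_2+(c_2+c_1)$, and both summands are at most $0$ by Lemma
\ref{local}(2). Then $A.F=c_2=c_1=0$, contrary to the hypothesis. So $c_3=1$,
whence $c_2=-1$ and $c_1\in\{0,1\}$.

The last assertion now follows from $(*)$.
\end{proof}

\section{From a fibre to the conductrix}

\begin{lemma}\label{easy}
If $A=M_n$ then $h^1(\sO_B)=1$. In particular $X$ is exceptional.
\end{lemma}

\begin{proof}
The support of $M_n$ contains just one affine Dynkin diagram. Its cycle $F_n$ is
nef and $F_n\le2M_n=B$, so $F_n$ is a half-fibre by Lemma \ref{nef}. Now apply
Lemma \ref{count}.
\end{proof}

\begin{theorem}\label{double}
If a special genus $1$ fibration $f$ has a half-fibre $F$ of type $\tE_n$, then
$A=M_n$.
\end{theorem}

\begin{proof}
Let $R$ be a $(-2)$-curve with $R.F=1$. If $f$ is quasi-elliptic, take $R$ to be
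the horizontal part of $A$. The curve $R$ meets a single component of $F$, of
multiplicity $1$, so $F+R$ is supported on a configuration $T_{3,3,4}$,
$T_{2,4,5}$ or $T_{2,3,7}$. We claim that the profile of $A$ on it is
\begin{equation}\label{profiles}
\begin{array}{ll}
{[-1;\ 1,-1;\ 1,-1;\ 1,-1,1]}&\text{if } n=6,\\
{[-1;\ 1;\ 1,-1,0;\ 1,-1,1,-1]}&\text{if } n=7,\\
{[-1;\ 1;\ 1,-1;\ 1,-1,1,-1,0,0]}&\text{if } n=8.
\end{array}
\end{equation}

\emph{Suppose that $f$ is elliptic.} Then $A.F=0$ and $R\notin\G$. Let $E_1$ be
the component of $F$ that meets $R$. By Lemma \ref{local}(2), two adjacent
curves outside $\G$ are both disjoint from $A$, so that all their neighbours are
outside $\G$ as well. If $E_1\notin\G$, then this spreads from the pair $R,E_1$
and shows that $F$ is disjoint from $A$, which contradicts Lemma \ref{local}(3).
So $E_1\in\G$. Therefore $A.R=1$ and $A.E_1<0$, and Proposition \ref{signs}
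applies. In its table a component of multiplicity $1$ is negative only if $n=6$.
This proves the claim.

\emph{Suppose that $f$ is quasi-elliptic.} Then $A.F=1$, so Proposition
\ref{signs} applies and $n=7$ or $8$.

If $n=7$ then $\{\varepsilon,\varepsilon'\}=\{0,1\}$. Let $E_1$ be the component
of multiplicity $1$ with $A.E_1=1$, let $S$ be the curve on the short arm, and
put $\Theta=E_1+E_3+S$. Every vertical curve has even intersection with
$\Theta$, while $A.\Theta=3$. So $R$ meets $\Theta$, necessarily in $E_1$. Then
$A.R\le-1$ by Lemma \ref{local}(2), and $A.R\ge-1$ by Lemma \ref{root}(3).

If $n=8$ then $A.E_1=\varepsilon=0$, so $A.R\le0$. Also $E_1\in\G$, since it
meets $E_2\in\G$ and $A.E_1=0$. Lemma \ref{root}(3), applied to the chain
$E_2+E_1+R$, gives $A.R\ge0$. The claim is proved.

Now place $M=M_n$ on the configuration, with coefficient $0$ on $R$ if $n=6$.
The intersection of $M$ with a curve is the sum of the neighbouring coefficients
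minus twice the coefficient of that curve. One reads off that $M$ also has the
profile \eqref{profiles} and that $M^2=-2$. So $A-M$ is orthogonal to $M$, and
\[
(A-M)^2=A^2-M^2=0 .
\]
It is also orthogonal to $2F+R$, whose square is $2$. By the Hodge index theorem
$A\equiv M$. Hence $2M\sim B$, and $A=M$ because $B$ does not move.
\end{proof}

\begin{corollary}\label{config}
If $X$ contains a configuration $T_{3,3,4}$, $T_{2,4,5}$ or $T_{2,3,7}$, then
$A=M_6$, $M_7$ or $M_8$, respectively.
\end{corollary}

\begin{proof}
The configuration consists of the components of a cycle $F_n$ and a curve $R$
with $R.F_n=1$. By (b), $F_n$ is a simple fibre or a half-fibre of some
fibration. Simple fibres are divisible by $2$ in $\Num(X)$, so $F_n$ is a
half-fibre and $R$ is a $2$-section.
\end{proof}

\begin{proposition}\label{simple}
If a quasi-elliptic fibration has a simple fibre $F$ of type $\tE_n$, where
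$n=7$ or $8$, then $A=M_{n-1}$.
\end{proposition}

\begin{proof}
Let $R$ be the horizontal part of $A$, so that $R.F=A.F=2$. Let $E_1$ be any
component of $F$ of multiplicity $1$, and let $a_i$ be the multiplicity of $E_i$
in $A$. By Proposition \ref{signs} the multiple components of $F$ lie in $\G$,
so $a_2,a_3\ge1$, and
\[
1=A.E_1=-2a_1+a_2+R.E_1,\qquad -1=A.E_2=a_1-2a_2+a_3+R.E_2 .
\]
If $a_1=0$ then these equations force $a_2=a_3=1$ and $R.E_1=R.E_2=0$. So if $R$
meets $E_1$ or $E_2$, then $E_1\in\G$.

If $R$ met only components of multiplicity $1$, then $\G$ would therefore have a
double edge or a cycle. So $R$ meets $F$ just once, in a component of
multiplicity $2$. If this were a curve $E_2$, then $\G$ would contain a diagram
of type $\tD$ whose spine runs from $E_2$ to the branch curve, contrary to Lemma
\ref{noD}. So $R$ meets the end of multiplicity $2$. Then $F+R$ is supported on
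$T_{3,4,4}\supset T_{3,3,4}$ if $n=7$, and on $T_{2,4,6}\supset T_{2,4,5}$ if
$n=8$. Corollary \ref{config} completes the proof.
\end{proof}

\section{From the conductrix to a fibre}\label{last}

\begin{theorem}\label{converse}
If $X$ is exceptional, then some special genus $1$ fibration on $X$ has a
half-fibre of type $\tE_6$, $\tE_7$ or $\tE_8$.
\end{theorem}

\begin{proof}
By Lemma \ref{count} some fibration $f$ has a half-fibre $F\le2A$. Its
components lie in $\G$, so $F$ is of type $\tE_n$ by Lemmas \ref{root}(1) and
\ref{noD}. We must show that $f$ is special. By Lemma \ref{degree} we can assume
that $f$ is elliptic, so that $A$ is vertical.

We first find a horizontal $(-2)$-curve $R$. Since $F$ is primitive and
$\Num(X)$ is unimodular, there is a class $G$ with $G.F=1$, and after adding a
multiple of $F$ we have $G^2\ge0$. Every such class is effective, and so
contains an integral curve $C$ with $C.F=1$. Among all integral curves with
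$C.F=1$ choose one of least degree with respect to an ample divisor. Then
$C^2\le0$, since otherwise $G=C-F$ would yield one of smaller degree. If
$C^2=-2$, take $R=C$.

If $C^2=0$ then by (b) the curve $C$ defines a second fibration $g$. The only
$g$-horizontal component of $F$ is the end that meets $C$. The others form a
connected negative definite configuration, and so a proper part of a fibre of
$g$. Let $R$ be a further component of that fibre which meets them. It is a
$(-2)$-curve that meets $F$ and is not contained in $F$, so it is
$f$-horizontal.

In either case $R\notin\G$, and $R$ meets some component $E$ of $F$. Since
$E\in\G$, Lemma \ref{local} gives $A.R=1$. So $R.E=1$, the curve $R$ meets no
other component of $F$, and $E$ has multiplicity $1$ in $A$. The same lemma then
gives $A.E<0$. Hence $(2A-F).E<0$, so $E$ is a component of the effective
divisor $2A-F$. This means that $E$ has multiplicity $1$ in $F$. Thus $R.F=1$,
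and $f$ is special.
\end{proof}

This completes the proof of Theorem \ref{A}.

\begin{proof}[Proof of Theorem \ref{B}]
We have already dealt with $\mu_2$-surfaces. By duality, Theorem \ref{A} and
Lemma \ref{easy}, $h^0(\omega_B)=h^1(\sO_B)$ is $1$ if $X$ is exceptional and
$0$ otherwise. Also $H^0(\sI_W(-B))=0$, because either $B>0$ or $\deg W=12$. We
combine \eqref{form} with the adjunction sequence
\[
0\to\omega_X\to\omega_X(B)\to\omega_B\to0 .
\]

On a $\Z/2$-surface $T_X\cong\Omega^1_X\otimes\omega_X$, so twisting
\eqref{form} by $\omega_X$ gives $H^0(T_X)=H^0(\omega_X(B))$. This is
$H^0(\omega_B)$, since $h^0(\omega_X)=h^1(\omega_X)=0$.

On an $\alpha_2$-surface $\omega_X\cong\sO_X$, and cup product with the
generator $\eta$ of $H^0(\Omega^1_X)$ is the composite
\[
H^1(\sO_X)\to H^1(\sO_X(B))\to H^1(\Omega^1_X).
\]
The second map is injective by \eqref{form}. The kernel of the first is
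$H^0(\omega_B)$, since $h^0(\sO_X(B))=1$. As $h^1(\sO_X)=1$, the composite
vanishes if and only if $X$ is exceptional.
\end{proof}

\end{document}
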